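# Information backflow and entropy production in the weak-coupling limit of a memory-bearing open-system process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling limit of the memory effects in a driven, damped system coupled with strength $J$ to an undamped oscillator. For any finite number of levels, the information backflow accumulated over times of order $J^{-2}$ converges to an explicit value. For a qubit under detuned driving this value is positive, except at one parameter point, and above an explicit drive strength the total backflow diverges as $J\to0$. Negative entropy production nevertheless disappears, so it fails to detect the surviving memory.

## I. INTRODUCTION

An open quantum system governed by a Lindblad semigroup can only lose information about its initial state. When part of its environment relaxes slowly, some of that information can return. The Breuer–Laine–Piilo (BLP) measure quantifies this backflow by adding up all increases of the trace distance between two evolving states [1,2].

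Memory also affects thermodynamics. Spohn's inequality makes the entropy production rate of a thermal semigroup non-negative [3], whereas non-Markovian dynamics can make it negative [4–6].

Banigi, Lutz and Paternostro [7] studied both effects for a driven qubit coupled to a thermal bath and, with strength $J$, to an oscillator. Their numerical solutions of a phenomenological master equation show revivals and negative entropy production rates. The negative rates fade as $J$ decreases, and on this basis they identified $J\to0$ as the Markovian limit. They also proposed an extension to more levels.

Other work has shown that driving can enhance backflow [8–10] and make it unbounded at fixed coupling [11]. The closest precedent for our result is due to Wenderoth, Breuer and Thoss [12]. By summing the revivals of an approximate solution, they found the BLP measure of the spin-boson model to be non-analytic at zero coupling. In that model the uncoupled system is unitary and never forgets its initial state. In the model of Ref. [7] it forgets exponentially fast, at a rate independent of $J$.

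Here we compute the limit $J\to0$ from the joint system–oscillator master equation, with controlled errors. We find that the drive makes the limit singular: the backflow stays finite or diverges. We also prove that negative entropy production vanishes, which explains the observation of Ref. [7].

Section II introduces the model and the quantities of interest. Section III presents the dynamical and thermodynamic results, and Sec. IV concludes. The proofs are in the Appendices.

## II. PHYSICAL MODEL AND TOOLS

With $\hbar=1$ and $N=a^\dagger a$, the resonant model of Ref. [7] has the Hamiltonian

$$H(t)=\frac{\omega}{2}\sigma_z+\omega N+J(\sigma_+a+\sigma_-a^\dagger)+\lambda(\sigma_+e^{-i\omega_Dt}+\sigma_-e^{i\omega_Dt}).\tag{1}$$

A bath acts on the qubit through the dissipator $\mathcal D$, with jump operators $\sigma_-$ and $\sigma_+$ at rates $\Gamma(n+1)$ and $\Gamma n$. We take $\Gamma>0$ and $\lambda\ge0$, and write

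$$\delta=\omega-\omega_D,\qquad g=\Gamma(2n+1)/2,\qquad m=1/(2n+1).$$

Throughout, $\delta\ne0$. In the frame rotating at $\omega_D$, the joint state obeys

$$\dot\rho=\mathcal L_J\rho=\mathcal L_0\rho-i[\delta N+JV,\rho],\qquad V=B^\dagger a+Ba^\dagger,\tag{2}$$

where $B=\sigma_-$ and

$$\mathcal L_0=-i[\delta\sigma_z/2+\lambda\sigma_x,\,\cdot\,]+\mathcal D.\tag{3}$$

Reference [7] first eliminates the oscillator and then adds the bath and the drive to the resulting time-local generator. Such a sum need not reproduce the joint dynamics [13]. All our statements concern Eq. (2) itself.

We also consider Eq. (2) for an arbitrary finite-dimensional system. Then $B$ is any system operator, and $\mathcal L_0$ is any Lindblad generator under which all states converge to one state $\bar\rho$.

The initial state is $\rho_S(0)\otimes\rho_E$. The oscillator state $\rho_E$ is independent of $J$ and has finite moments of $N$ of all orders. This includes the number states used in Ref. [7].

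### A. Quantifying non-Markovianity

For two reduced trajectories let $D(t)=\frac12\|\rho_1(t)-\rho_2(t)\|_1$. The BLP measure up to time $T$ is

$$\mathcal N_J(T)=\sup_{\rho_1(0),\rho_2(0)}\int_0^T[\dot D(t)]_+\,dt,\qquad[y]_+=\max(y,0).\tag{4}$$

It is unchanged by the passage to the rotating frame. The full measure is $\mathcal N_J(\infty)$, and $\mathcal N_0(\infty)=0$.

### B. Thermodynamics with a composite environment

For the qubit we measure exchanges in terms of bare energies, as is consistent for a local master equation [14]. The power and the two heat currents into the qubit are

$$\dot W=\omega\lambda\langle\sigma_y\rangle,\qquad\dot Q_B=-\omega g(\langle\sigma_z\rangle+m),\qquad\dot Q_{ho}=-\omega\frac{d\langle N\rangle}{dt}.\tag{5}$$

Their sum is the derivative of $\omega\langle\sigma_+\sigma_-\rangle$. Following Ref. [7], for $n>0$ we define the entropy production and its rate by

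$$\Sigma=\Delta S-\beta_BQ_B-\beta_{ho}(t)Q_{ho},\qquad\sigma_\Sigma=\dot\Sigma.\tag{6}$$

Here $S$ is the von Neumann entropy of the qubit, $\omega\beta_B=\ln(1+1/n)$ and $\omega\beta_{ho}=\ln(\rho_{gg}/\rho_{ee})$.

## III. RESULTS

### A. Non-Markovian dynamics

For a general system, define

$$Z=i(\mathcal L_0+i\delta)^{-1}[B^\dagger,\bar\rho],\qquad\chi=i\,\mathrm{Tr}(BZ),\qquad\gamma=\mathrm{Re}\,\chi,$$

$$w(X)=\int_0^\infty e^{i\delta t}\,\mathrm{Tr}(Be^{t\mathcal L_0}X)\,dt\qquad(\mathrm{Tr}X=0).\tag{7}$$

The operator $Z$ is the linear response of the system to the oscillator field, and $\gamma$ is the corresponding absorption coefficient. The functional $w$ measures how strongly a difference $X$ of initial states displaces the oscillator. Set

$$w_*=\max_{\rho_1,\rho_2}|w(\rho_1-\rho_2)|,\qquad v_*=\frac12\int_0^{2\pi}\Big[\frac{d}{d\theta}\|e^{-i\theta}Z+e^{i\theta}Z^\dagger\|_1\Big]_+d\theta,$$

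$$K=\frac{|\delta|}{2\pi}\,w_*v_*.\tag{8}$$

**Theorem 1.** *For every finite-dimensional system as above and every $\tau>0$,*

$$\lim_{J\to0}\mathcal N_J(\tau/J^2)=K\int_0^\tau e^{-\gamma s}\,ds,\tag{9}$$

*independently of $\rho_E$. If $K>0$, then:*

- *for $\gamma>0$, $\liminf_{J\to0}\mathcal N_J(\infty)\ge K/\gamma$;*
- *for $\gamma\le0$, $\mathcal N_J(\infty)\to\infty$ as $J\to0$;*
- *for $\gamma<0$, there is $\epsilon>0$ such that $\mathcal N_J(\infty)\ge J^{-\epsilon}$ for all small $J$.*

The proof is in Appendices A and B. While the system relaxes, it displaces the oscillator by an amount of order $J$ that depends on its initial state. The displaced field acts back and produces revivals of order $J^2$. These recur for a time of order $J^{-2}$, so their sum survives the limit. On a fixed time window the backflow is instead $O(J)$.

The effect requires a broken phase symmetry. Suppose that a family of unitary conjugations commutes with $\mathcal L_0$ and multiplies $B$ by an arbitrary phase. Then it multiplies $Z$ by the opposite phase, so $v_*=K=0$. A coherent drive breaks this symmetry.

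For the qubit all quantities are explicit (Appendix C). Put

$$R=(g-2i\delta)(2g-i\delta),\qquad P=gR+4\lambda^2(g-i\delta),$$

$$\mu=\frac{m}{g^2+\delta^2+2\lambda^2},\qquad q=\frac{\mu(g+i\delta)}{P},\tag{10}$$

and

$$\begin{gathered}v_-=-iq[(g-i\delta)R+2i\lambda^2\delta],\qquad v_+=-2iq\lambda^2(2g-i\delta),\qquad v_z=2q\lambda R,\\ \mathbf v=\big(v_-+v_+,\ i(v_--v_+),\ v_z\big),\qquad \mathbf w=\frac1P\Big(\frac R2+2\lambda^2,\ -\frac{iR}2,\ i\lambda(g-2i\delta)\Big).\end{gathered}\tag{11}$$

For $\mathbf y\in\mathbb C^3$, the ellipse $\mathrm{Re}(e^{-i\theta}\mathbf y)$ has semi-axes $\ell_\pm(\mathbf y)=[(|\mathbf y|^2\pm|\mathbf y\cdot\mathbf y|)/2]^{1/2}$, where the dot product involves no conjugation. Then

$$K=\frac{2|\delta|}{\pi}\,\ell_+(\mathbf w)\,[\ell_+(\mathbf v)-\ell_-(\mathbf v)],\tag{12}$$

$$\gamma=\frac{\mu g}{|P|^2}\big(\Pi_0+2\Pi_1\lambda^2-16\delta^2\lambda^4\big),\tag{13}$$

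with $\Pi_0=(g^2+\delta^2)(g^2+4\delta^2)(4g^2+\delta^2)$ and $\Pi_1=4g^4+3g^2\delta^2+8\delta^4$.

Equation (13) is Mollow's probe absorption [15], evaluated at the bare qubit frequency. It turns into gain at the drive strength $\lambda_c$ given by

$$\lambda_c^2=\frac{\Pi_1+\sqrt{\Pi_1^2+16\delta^2\Pi_0}}{16\delta^2}.\tag{14}$$

**Theorem 2.** *For the qubit, at any bath temperature:*

*(i) $K>0$, and hence $\liminf_{J\to0}\mathcal N_J(\infty)>0$, unless $\lambda=0$ or $(\delta^2,\lambda^2)=(g^2,5g^2/4)$. In these two cases $K=0$.*

*(ii) If $\lambda\ge\lambda_c$, then $\mathcal N_J(\infty)\to\infty$ as $J\to0$.*

*(iii) If $\rho_E$ is supported on finitely many number states and*

$$5\lambda^2<4(g^2+\delta^2),\tag{15}$$

*then $\gamma>0$ and $\lim_{J\to0}\mathcal N_J(\infty)=K/\gamma$.*

Part (iii) needs control of the nonlinear dynamics at all times and is proved in Appendix D. It shows that the backflow does vanish with $J$ when there is no drive. For a weak drive, Eqs. (12) and (13) give

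$$\lim_{J\to0}\mathcal N_J(\infty)=\frac{2|\delta|\lambda^2}{\pi(g^2+\delta^2)\sqrt{g^2+4\delta^2}}+O(\lambda^4).\tag{16}$$

The bath and drive parameters of Ref. [7] satisfy condition (15), and for them Eq. (16) is of order $10^{-5}$. The effect grows without bound as $\lambda$ approaches $\lambda_c$. For $g\ll|\delta|$ one has $\lambda_c\simeq1.10|\delta|$, while condition (15) extends to $\lambda\simeq0.89|\delta|$.

### B. Thermodynamics

Fix $\tau>0$, and let $2\nu>0$ be smaller than the spectral gap of $\mathcal L_0$. Define

$$j_0=\frac{\Gamma\lambda^2}{g^2+\delta^2+2\lambda^2},\qquad G=i(\mathcal L_0^\dagger+i\delta)^{-1}B,\qquad\eta=2\,\mathrm{Re}\,[i\,\mathrm{Tr}(\bar\rho B^\dagger G)].$$

The results below hold for every initial qubit state and are proved in Appendix E.

#### 1. Work and heat

**Theorem 3.** *For $t\le\tau/J^2$, both $\dot W$ and $-\dot Q_B$ equal $\omega j_0+O(e^{-\nu t}+J)$. Moreover $\eta\ge0$ and, with $N_0=\mathrm{Tr}(N\rho_E)$,*

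$$\lim_{J\to0}Q_{ho}(\tau/J^2)=\omega(2\gamma N_0-\eta)\int_0^\tau e^{-2\gamma s}\,ds.\tag{17}$$

The same coefficient $\gamma$ therefore governs the exchange of energy and of information with the oscillator. Below $\lambda_c$, the limiting heat saturates as $\tau$ grows. Above $\lambda_c$, where the backflow diverges, the qubit amplifies any initial oscillator energy exponentially in $\tau$.

#### 2. Entropy production rate

**Theorem 4.** *Let $n>0$ and $\lambda>0$. Then*

$$\sigma_\Sigma(t)=\beta_B\omega j_0+O(e^{-\nu t}+J)\quad(1\le t\le\tau/J^2),\qquad\int_0^{\tau/J^2}[-\sigma_\Sigma]_+\,dt=O(J).\tag{18}$$

*Under the hypotheses of Theorem 2(iii), both estimates hold with $\tau=\infty$.*

After a transient of fixed duration, the entropy production rate is thus strictly positive. All but a vanishing part of the backflow in Eq. (9) occurs after that transient. The disappearance of negative rates is therefore no evidence of a Markovian limit.

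## IV. CONCLUSIONS

We have obtained the weak-coupling limit of the BLP backflow for any relaxing finite-dimensional system coupled to a detuned, undamped oscillator. For the driven qubit of Ref. [7], the backflow generically survives as $J\to0$ and diverges at and above the threshold for gain. Negative entropy production vanishes in the same limit.

These statements concern accumulated backflow. Individual revivals in the window $t\le\tau/J^2$ tend to zero, so a measure based on the largest revival [16] does not detect the effect there. Two questions remain open. For drives between the bound (15) and $\lambda_c$, we have proved Eq. (9) and the lower bound $K/\gamma$, but not equality at infinite times. Above $\lambda_c$, we have not determined the sharp exponent of the divergence.

## Appendix A: Estimates on the joint dynamics

Throughout the Appendices $J$ is small. The positive constants $C,c$ may change from line to line, but do not depend on $J$, $t$ or the initial system states. Write $\Phi_t=e^{t\mathcal L_J}$, and $\Phi_t^0$ for its value at $J=0$. On traceless system operators, $\|e^{t\mathcal L_0}\|\le Ce^{-2\nu t}$.

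Let $\Lambda=(N+1)^{1/2}$ and $\|Y\|_{(k)}=\|\Lambda^kY\Lambda^k\|_1$. We consider polynomials $F$ in $a,a^\dagger$ with system operators as coefficients. If $F$ has degree at most $2k$, then $\Lambda^{-k}F\Lambda^{-k}$ is bounded.

Since $[V,\Lambda^{2k}]$ has degree $2k-1$, the unitary group generated by $\delta N+JV$ keeps all moments finite. The Dyson series in the bounded map $\mathcal L_0$ gives the same for $\Phi_t$. This justifies the differentiations below.

For a weight $\Theta\ge1$, splitting $\Theta^{1/2}Y\Theta^{1/2}$ into positive and negative parts decomposes any Hermitian $Y$ as

$$Y=Y_+-Y_-,\qquad Y_\pm\ge0,\qquad\|\Theta^{1/2}Y\Theta^{1/2}\|_1=\mathrm{Tr}\,\Theta(Y_++Y_-).\tag{A1}$$

We use the method of perturbed test functions [18]. Say that an oscillator polynomial $f$ has charge $l$ if $[N,f]=lf$, and put

$$f_1=G^\dagger[a,f]-G[a^\dagger,f].$$

The definition of $G$ gives

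$$(\mathcal L_{J=0}^\dagger-i\delta l)f_1=-i[V,f].\tag{A2}$$

**Lemma 1.** *For each $k$ and Hermitian $Y$, $\|\Phi_tY\|_{(k)}\le Ce^{cJ^2t}\|Y\|_{(k)}$.*

*Proof.* Take $f=\Lambda^{2k}$ and $F=f+Jf_1$. The operator $f_1$ is Hermitian of degree $2k-1$, so $f/2\le F\le2f$. By Eq. (A2), $\mathcal L_J^\dagger F=iJ^2[V,f_1]\le cJ^2F$. Gronwall's inequality proves the claim for positive $Y$, and Eq. (A1) extends it to Hermitian $Y$. ∎

The next lemma is a form of adiabatic elimination with error bounds. Reference [17] applies this elimination formally to driven two-level systems coupled to a resonator.

**Lemma 2.** *Let the joint initial state range over a set on which each moment of $N$ is bounded. For $t\le\tau/J^2$,*

$$\|\rho(t)-\bar\rho\otimes\mathrm{Tr}_S\rho(t)\|_1=O(e^{-\nu t}+J).\tag{A3}$$

*Moreover, $e^{-i(j-k)\delta t}\langle a^{\dagger j}a^k\rangle$ differs by $O(J)$ from the solution at $s=J^2t$, with the same initial data, of*

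$$\frac{dm_{jk}}{ds}=-(j\chi^*+k\chi)m_{jk}+jk\,\eta\,m_{j-1,k-1}.\tag{A4}$$

*Proof.* Lemma 1 bounds all moments on this window. Equation (A3) follows from Duhamel's formula around $\Phi^0_t$, since $\Phi_t^0$ contracts operators with $\mathrm{Tr}_SY=0$ exponentially.

Let $f=a^{\dagger j}a^k$, $f'=a^{\dagger(j-1)}a^{k-1}$ and $l=j-k$. The operator $i[V,f_1]$ has parts of charge $l$ and $l\pm2$. The part of charge $l$ is

$$i\big[Ba^\dagger,G^\dagger[a,f]\big]-i\big[B^\dagger a,G[a^\dagger,f]\big].$$

We have

$$a^\dagger[a,f]=jf,\quad[a,f]a^\dagger=jf+jkf',\quad[a^\dagger,f]a=-kf,\quad a[a^\dagger,f]=-kf-jkf'.$$

Since $\chi=-i\,\mathrm{Tr}(\bar\rho[B^\dagger,G])$, averaging the part of charge $l$ over $\bar\rho$ gives

$$\mathcal Kf=-(j\chi^*+k\chi)f+jk\,\eta f'.$$

The maps $\mathcal L_0^\dagger\pm2i\delta$ are invertible, and the range of $\mathcal L_0^\dagger$ consists of the operators with zero mean in $\bar\rho$. Hence some polynomial $f_2$ solves $(\mathcal L_{J=0}^\dagger-i\delta l)f_2=\mathcal Kf-i[V,f_1]$. For $F=f+Jf_1+J^2f_2$,

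$$\mathcal L_J^\dagger F=i\delta lF+J^2\mathcal Kf+iJ^3[V,f_2].$$

Taking expectations gives the integral form of Eq. (A4), with error $O(J)$. Gronwall's inequality and induction on $j+k$ finish the proof. ∎

## Appendix B: Proof of Theorem 1

For $X=\rho_1(0)-\rho_2(0)$, put

$$Y=\Phi_t(X\otimes\rho_E),\qquad X_0=\mathrm{Tr}_EY,\qquad X_1=\mathrm{Tr}_E(aY),\qquad\alpha=\mathrm{Tr}X_1.$$

Thus $D=\frac12\|X_0\|_1$. All estimates below are uniform in $X$. Let $E=e^{c_0J^2t}$, where $c_0$ exceeds both $|\chi|+1$ and the exponent in Lemma 1 for $k=1$. Duhamel's formula reads

$$Y(t)=\Phi_t^0Y(0)-iJ\int_0^t\Phi_{t-s}[V,\Phi_s^0Y(0)]\,ds.\tag{B1}$$

Since $X$ is traceless, $\|\Phi_s^0Y(0)\|_{(2)}\le Ce^{-2\nu s}$. Lemma 1 then gives

$$\|Y\|_{(1)},\ \|X_0\|,\ \|X_1\|,\ |\alpha|=O(e^{-\nu t}+JE).\tag{B2}$$

Equation (2) implies

$$\begin{aligned}\dot X_0&=\mathcal L_0X_0-iJ\big([B^\dagger,X_1]+[B,X_1^\dagger]\big),\\ \dot X_1&=(\mathcal L_0-i\delta)X_1+O(J\|Y\|_{(1)}),\\ \dot\alpha&=-i\delta\alpha-iJ\,\mathrm{Tr}(BX_0).\end{aligned}\tag{B3}$$

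Because $e^{t\mathcal L_0}$ contracts the trace norm, the first line gives, almost everywhere,

$$\dot D\le CJ\|X_1\|.\tag{B4}$$

**Response of the system.** The traceless operator $X_1-\alpha\bar\rho$ obeys an equation of the same form as $X_1$. It is therefore $O(e^{-\nu t}+J^2E)$. Define

$$U=X_0-e^{t\mathcal L_0}X-J(\alpha Z+\alpha^*Z^\dagger).$$

This operator is traceless and vanishes at $t=0$. Equation (B3) and the definition of $Z$ give $\dot U=\mathcal L_0U+O(Je^{-\nu t}+J^3E)$. Hence

$$U,\ \dot U=O(Je^{-\nu t}+J^3E).\tag{B5}$$

**Displacement of the oscillator.** Put $\chi'=i\,\mathrm{Tr}(BZ^\dagger)$. Inserting Eq. (B5) into the last line of Eq. (B3) gives

$$\dot\alpha=-(i\delta+J^2\chi)\alpha-J^2\chi'\alpha^*-iJ\,\mathrm{Tr}(Be^{t\mathcal L_0}X)+O(J^2e^{-\nu t}+J^4E).$$

The variable $\alpha+J^2\chi'\alpha^*/(2i\delta)$ obeys the same equation without the $\chi'$ term, with an error of the same order. It vanishes at $t=0$. Integration yields

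$$\alpha=JA+O(Je^{-\nu t}+J^2E),\qquad A(t)=-iw(X)e^{-(i\delta+J^2\chi)t}.$$

Together with Eqs. (B3) and (B5), this gives

$$\begin{aligned}X_0&=J^2(AZ+\mathrm{h.c.})+O(e^{-\nu t}+J^3E),\\ \dot X_0&=J^2(-i\delta AZ+\mathrm{h.c.})+O(e^{-\nu t}+J^3E).\end{aligned}\tag{B6}$$

**Sum of the revivals.** On a fixed interval, the functional $x\mapsto\int[\frac d{dt}\|x(t)\|_1]_+dt$ is continuous on $C^1$ curves of Hermitian matrices. To see this, let $\xi$ be any subgradient of the norm at $x(t)$. The function $s\mapsto\|x(s)\|_1-\mathrm{Tr}[\xi x(s)]$ is minimal at $s=t$, so $\frac d{dt}\|x\|_1=\mathrm{Tr}(\xi\dot x)$ wherever the derivative exists.

If $x_i\to x$ in $C^1$, subgradients at $x_i(t)$ are bounded and can accumulate only at subgradients at $x(t)$. The derivatives of the norms therefore converge boundedly almost everywhere, which proves continuity. The continuity is uniform near any compact set of curves.

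Let $t_0=(3/\nu)\ln(1/J)$. By Eqs. (B2) and (B4), the backflow before $t_0$ is $O(J)$. Divide the rest of $[0,\tau/J^2]$ into periods starting at $t_i=t_0+2\pi i/|\delta|$.

On each period, Eq. (B6) places $X_0/J^2$ within $O(J)$, in $C^1$, of the curve $s\mapsto A(t_i)e^{-i\delta s}Z+\mathrm{h.c.}$ These curves lie in a compact set. The backflow during the period is therefore

$$J^2\big[|w(X)|\,v_*\,e^{-\gamma J^2t_i}+o(1)\big],$$

uniformly in $i$ and $X$. The last, incomplete period contributes $O(J^2)$. Summing over the periods gives a Riemann sum, and maximizing over $X$ proves Eq. (9).

The first two consequences follow from $\mathcal N_J(\infty)\ge\mathcal N_J(\tau/J^2)$ by letting $\tau\to\infty$.

For the third, choose $|w(X)|=w_*$ and continue up to $\tau_J=\ln(1/J)/(2c_0)$, so that $E\le J^{-1/2}$. Since $|A|\ge w_*$ when $\gamma<0$, the relative error in Eq. (B6) is $O(J^{1/2})$ after $t_0$. Each period then contributes at least $J^2|A(t_i)|v_*/2$. The sum is at least $ce^{|\gamma|\tau_J}=cJ^{-|\gamma|/(2c_0)}$. ∎

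## Appendix C: Response of the qubit

Let $\mathbf r$ be the Bloch vector and $s=\langle\sigma_-\rangle=(r_x-ir_y)/2$. Adding a classical field $\alpha(t)\sigma_++\mathrm{h.c.}$ to the Hamiltonian in Eq. (3) gives

$$\dot s=-(g+i\delta)s+i(\lambda+\alpha)r_z,\qquad\dot r_z=-2g(r_z+m)-4\,\mathrm{Im}[(\lambda+\alpha^*)s].\tag{C1}$$

At $\alpha=0$, the stationary values are $\bar s=-i\lambda\mu(g-i\delta)$ and $\bar r_z=-\mu(g^2+\delta^2)$. The components $v_\pm=\mathrm{Tr}(\sigma_\pm Z)$ and $v_z=\mathrm{Tr}(\sigma_zZ)$ solve the linearized equations

$$\begin{aligned}gv_-&=i\lambda v_z+i\bar r_z,\\(g-2i\delta)v_+&=-i\lambda v_z,\\(2g-i\delta)v_z&=2i\lambda(v_--v_+)-2i\bar s^*.\end{aligned}$$

The determinant is $P\ne0$, and substitution verifies Eq. (11).

To obtain $w(X)$, replace the inhomogeneous terms $(i\bar r_z,0,-2i\bar s^*)$ by the traces of $X$ against $(\sigma_-,\sigma_+,\sigma_z)$. The first component of the solution is

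$$w(X)=\frac{(R+2\lambda^2)\mathrm{Tr}(\sigma_-X)+2\lambda^2\mathrm{Tr}(\sigma_+X)+i\lambda(g-2i\delta)\mathrm{Tr}(\sigma_zX)}{P}.$$

Differences of states have the form $X=\mathbf y\cdot\boldsymbol\sigma$, with $\mathbf y$ real and $|\mathbf y|\le1$. Thus $w(X)=2\mathbf w\cdot\mathbf y$ and $w_*=2\ell_+(\mathbf w)>0$.

Also, $\frac12\|e^{-i\theta}Z+\mathrm{h.c.}\|_1=|\mathrm{Re}(e^{-i\theta}\mathbf v)|$. This rises from $\ell_-(\mathbf v)$ to $\ell_+(\mathbf v)$ twice per period, which proves Eq. (12). Hence $K$ vanishes exactly when the quantity

$$\mathbf v\cdot\mathbf v=4v_-v_++v_z^2=-4q^2\lambda^2(2g-i\delta)\big[2g(g^2-\delta^2)+i\delta(4\lambda^2-5g^2)\big]$$

does. This proves Theorem 2(i).

Since $\chi=iv_-$,

$$\gamma|P|^2/\mu=\mathrm{Re}\big\{[(g^2+\delta^2)R+2i\lambda^2\delta(g+i\delta)]\,[gR^*+4\lambda^2(g+i\delta)]\big\}.$$

Equation (13) follows on using

$$\mathrm{Re}[(g+i\delta)R]=g(2g^2+3\delta^2),\qquad\mathrm{Im}[(g+i\delta)R^*]=\delta(7g^2-2\delta^2).$$

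Thus $\gamma>0$ exactly when $\lambda<\lambda_c$.

Condition (15) implies $8\delta^2\lambda^2<\frac{32}5\delta^2(g^2+\delta^2)\le\Pi_1$, and hence $\gamma>0$. Both cases with $K=0$ satisfy condition (15), so $K>0$ whenever $\lambda\ge\lambda_c$. Theorem 1 now gives Theorem 2(ii).

## Appendix D: The limit at infinite times

Assume the hypotheses of Theorem 2(iii). We first show that the qubit absorbs energy from a classical field of any amplitude. This yields a Lyapunov operator. An argument modeled on Harris' theorem [19] then gives relaxation at a rate of order $J^2$.

### 1. Absorption at arbitrary amplitude

Write Eq. (C1) as $\dot{\mathbf r}=\mathsf A(\alpha(t))\mathbf r-2gm\,\mathbf e_z$. The matrix $\mathsf A$ is affine in $\alpha$, with symmetric part $-\mathrm{diag}(g,g,2g)$. For $\alpha(t)=xe^{-i\delta t}$ with $x\ge0$, there is therefore a unique periodic solution, and it is smooth.

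Let $\mathcal A(x)$ be the time average of $g(r_z+m)-\lambda r_y$ along this solution. Averaging Eq. (C1) shows that it is also the average of $-2x\,\mathrm{Im}(e^{i\delta t}s)$. We claim that

$$\mathcal A(x)\ge c\,\frac{x^2}{1+x^2}.\tag{D1}$$

Expand $r_z=\sum_jz_je^{ij\delta t}$, with $z_{-j}=z_j^*$, and put $\kappa_k=(g+ik\delta)^{-1}$. The first of Eqs. (C1) gives

$$e^{i\delta t}s=i\sum_k\kappa_k(xz_k+\lambda z_{k-1})e^{ik\delta t},\qquad\mathcal A=-\frac{2x}g(xz_0+\lambda\,\mathrm{Re}\,z_1).$$

The second becomes $(\mathsf Tz)_j=-2gm\,\delta_{j0}$. Here $\mathsf T$ is the tridiagonal matrix with quadratic form

$$\mathsf T[y]=\sum_j(2g+ij\delta)|y_j|^2+2\sum_k\kappa_k\big(|xy_k+\lambda y_{k-1}|^2+|xy_k+\lambda y_{k+1}|^2\big).$$

All coefficients have positive real part. Since $\mathsf T[z]=-2gmz_0$, it follows that $z_0<0$.

Set $y_j=z_j/z_0$ for $j\ge1$, and $y_j=0$ otherwise. With $\kappa=\kappa_0+\kappa_1$ we have $\mathsf T_{10}=\mathsf T_{01}=2x\lambda\kappa$. The rows $j\ge1$ therefore give $\mathsf T[y]=-2x\lambda\kappa y_1^*$.

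Keeping only the terms $j=1$ and $k=0$ shows that $\mathrm{Re}\,\mathsf T[y]\ge2g'|y_1|^2$, where $g'=g+\lambda^2/g$. Thus $y_1$ lies in the disc with center $-x\lambda\kappa/(2g')$ and radius $x\lambda|\kappa|/(2g')$.

Put $h=g^2/(g^2+\delta^2)$. Then $g\,\mathrm{Re}\,\kappa=1+h$ and $g|\kappa|=\sqrt{1+3h}\le1+3h/2$, so

$$x+\lambda\,\mathrm{Re}\,y_1\ge x\Big[1-\frac{\lambda^2(\mathrm{Re}\,\kappa+|\kappa|)}{2g'}\Big]\ge x\,\frac{g^2-5h\lambda^2/4}{g^2+\lambda^2}.$$

The last fraction is positive by condition (15). Finally, the row $j=0$ reads

$$z_0\big[2g+4x^2/g+4\lambda^2\mathrm{Re}\,\kappa_1+4x\lambda\,\mathrm{Re}(\kappa y_1)\big]=-2gm.$$

Since $|y_1|\le Cx$, this gives $|z_0|\ge c/(1+x^2)$ and proves Eq. (D1).

### 2. A Lyapunov operator

The excitation number $M=N+\sigma_+\sigma_-$ commutes with $V$. It satisfies $\mathcal L_J^\dagger M=\mathbf f\cdot\boldsymbol\sigma-gm$, where $\mathbf f=(0,\lambda,-g)$. For a matrix function $F$ of $\alpha\in\mathbb C$, define

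$$\mathcal L_{\rm cl}F=\mathcal L_0^\dagger F+i[\alpha\sigma_++\alpha^*\sigma_-,F]+\partial_tF(\alpha e^{-i\delta t})\big|_{t=0}.$$

Let $\mathsf R_\alpha(t)$ be the homogeneous Bloch propagator in the field $\alpha e^{-i\delta t}$. Uniformly in $\alpha$, we have $\|\mathsf R_\alpha\|\le e^{-gt}$ and, by Duhamel's formula, $\|\nabla_\alpha\mathsf R_\alpha\|\le Cte^{-gt}$. With $T=2\pi/|\delta|$, put

$$\mathbf k(\alpha)=\int_0^\infty\mathsf R_\alpha(t)^{\mathsf T}\mathbf f\,dt,\qquad b=gm(1+2k_z),\qquad k_0(\alpha)=\frac1T\int_0^Tt\,b(\alpha e^{-i\delta t})\,dt.$$

The function $F=\mathbf k\cdot\boldsymbol\sigma+k_0$ is bounded and has bounded gradient. The composition law of the propagator gives $\mathcal L_{\rm cl}(\mathbf k\cdot\boldsymbol\sigma)=-\mathbf f\cdot\boldsymbol\sigma-2gmk_z$. Integration by parts gives $\mathcal L_{\rm cl}k_0=b-\bar b$, where $\bar b(|\alpha|)$ is the phase average of $b$. Hence

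$$\mathbf f\cdot\boldsymbol\sigma-gm+\mathcal L_{\rm cl}F=-\bar b.$$

Averaging this identity along the periodic solution shows that $\bar b=\mathcal A$.

We quantize $F$ using coherent states $|z\rangle$:

$$\Xi=\mathrm{Op}(F)=\int F(Jz)\otimes|z\rangle\langle z|\,\frac{d^2z}{\pi}.$$

The map $\mathrm{Op}$ preserves positivity and does not increase the norm. The identities $a|z\rangle=z|z\rangle$ and $a^\dagger|z\rangle\langle z|=(z^*+\partial_z)|z\rangle\langle z|$, followed by integration by parts, give

$$\mathcal L_J^\dagger\mathrm{Op}(F)=\mathrm{Op}(\mathcal L_{\rm cl}F)+iJ^2\,\mathrm{Op}\big((\partial_{\alpha^*}F)\sigma_+-\sigma_-\partial_\alpha F\big).$$

Thus $\mathcal L_J^\dagger(M+\Xi)=-\mathrm{Op}(\mathcal A)+O(J^2)$.

The operator $\mathrm{Op}(|\alpha|^2/(1+|\alpha|^2))$ is diagonal in $N$. Its entries are the means of $J^2\zeta/(1+J^2\zeta)$, where $\zeta$ has a gamma distribution of shape $N+1$. By the Cauchy–Schwarz inequality they are at least $J^2(N+1)/[1+J^2(N+2)]$. Writing $u=J^2M$ and using Eq. (D1), we obtain

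$$\mathcal L_J^\dagger(M+\Xi)\le-c\,\frac u{2+u}+CJ^2.\tag{D2}$$

Now define

$$\Theta=1+\frac{e^u-1}{J^2}\ge1+M,\qquad\widetilde\Theta=\Theta+e^{u/2}\Xi e^{u/2}+\|\Xi\|.$$

Since $e^u=1+J^2(\Theta-1)$, we have $\Theta/2\le\widetilde\Theta\le C\Theta$.

The factor $e^{u/2}$ commutes with $\delta M+JV$. The drive and the dissipator are bounded and change $M$ by at most one, and $e^{-u/2}\sigma_\pm e^{u/2}=e^{\mp J^2/2}\sigma_\pm$. These facts also keep exponential moments finite. They give

$$\mathcal L_J^\dagger\widetilde\Theta=e^{u/2}\big[\mathcal L_J^\dagger(M+\Xi)+O(J^2)\big]e^{u/2}\le-cJ^2\widetilde\Theta+CJ^2.$$

The last step uses Eq. (D2) and $ue^u/(2+u)\ge(e^u-1)/3$. By Gronwall's inequality, for some $C_1\ge1$ and $c_1>0$,

$$\Phi_t^\dagger\Theta\le C_1\big(e^{-c_1J^2t}\Theta+1\big).\tag{D3}$$

### 3. Exponential relaxation

Let $\rho_{\rm th}$ be the thermal oscillator state with mean occupation $\eta/(2\gamma)$. This number is non-negative, since Eq. (A4) gives $\eta=dm_{11}/ds\ge0$ in the vacuum.

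We claim that for every $\epsilon>0$ there is $\tau_1$ such that, for all small $J$ and all joint states $\rho$,

$$\|\Phi_{\tau_1/J^2}\rho-\bar\rho\otimes\rho_{\rm th}\|_1\le\epsilon\,\mathrm{Tr}(\Theta\rho).\tag{D4}$$

The gentle measurement lemma states that conditioning on a projector of probability $1-p$ changes a state by at most $2\sqrt p$ in trace norm [20]. Thus $\rho$ is within $2\,\mathrm{Tr}(\Theta\rho)/\sqrt L$ of a state supported on $M<L$. Fix $L\ge16/\epsilon^2$. It suffices to bound the left side of Eq. (D4) by $\epsilon/2$ for such states.

Suppose that no $\tau_1$ achieves this. For each integer $i$, choose a counterexample with $\tau_1=i$. Take its $J$ so small that the errors in Lemma 2 are below $1/i$ for Eq. (A3) and for all moments of order at most $i$.

Since $\gamma>0$, the solutions of Eq. (A4) tend to $\delta_{jk}\,j!\,(\eta/2\gamma)^j$, uniformly over these initial states. These are the moments of $\rho_{\rm th}$. The oscillator marginals of the counterexamples have bounded moments, so they are precompact in trace norm and every limit point has thermal moments.

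Gaussian quadrature distributions are determined by their moments, and the quadrature distributions determine the state. The marginals therefore converge to $\rho_{\rm th}$. Together with Eq. (A3) this is a contradiction, which proves Eq. (D4).

Write $\|Y\|_\Theta=\|\Theta^{1/2}Y\Theta^{1/2}\|_1$, and let $Y$ be Hermitian and traceless. The two parts in Eq. (A1) have equal traces. Equations (D3) and (D4) then give

$$\|\Phi_tY\|_\Theta\le2C_1\|Y\|_\Theta,\qquad\|\Phi_{\tau_1/J^2}Y\|_1\le\epsilon\|Y\|_\Theta.\tag{D5}$$

Take $\epsilon<1$ and choose $\tau_2$ with $e^{-c_1\tau_2}=\epsilon^2$. Equation (D3) gives $\|\Phi_{\tau_2/J^2}Y\|_\Theta\le C_1\epsilon^2\|Y\|_{\Theta+\epsilon^{-2}}$. Splitting $Y$ into four blocks with the projector onto $\Theta\le\epsilon^{-2}$ shows that

$$\|Y\|_{\Theta+\epsilon^{-2}}\le6\epsilon^{-1}\|Y\|_\Theta+2\epsilon^{-2}\|Y\|_1.$$

Apply these two bounds to $\Phi_{\tau_1/J^2}Y$ and use Eq. (D5). The result is

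$$\|\Phi_{(\tau_1+\tau_2)/J^2}Y\|_\Theta\le14C_1^2\epsilon\|Y\|_\Theta.$$

Choosing $\epsilon=1/(28C_1^2)$ and iterating, we conclude that

$$\|\Phi_tY\|_\Theta\le Ce^{-cJ^2t}\|Y\|_\Theta.\tag{D6}$$

### 4. Backflow at late times

The source term $-i[V,\Phi_s^0Y(0)]$ in Eq. (B1) is Hermitian and traceless. It is supported on a fixed finite set of number states, where $\Theta$ is bounded uniformly in $J$. Equation (D6) therefore gives

$$\|X_1(t)\|\le C\|Y(t)\|_\Theta\le C\big(e^{-\nu t}+Je^{-cJ^2t}\big).$$

Integrating Eq. (B4) from $\tau/J^2$ to infinity yields

$$0\le\mathcal N_J(\infty)-\mathcal N_J(\tau/J^2)\le C(e^{-c\tau}+J).$$

Let $J\to0$ using Eq. (9), and then let $\tau\to\infty$. This proves Theorem 2(iii). ∎

## Appendix E: Proof of Theorems 3 and 4

Lemma 1 bounds $\langle N\rangle$ for $t\le\tau/J^2$. Under the hypotheses of Theorem 2(iii), Eq. (D3) bounds it for all $t$.

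In either case $\dot\rho_S=\mathcal L_0\rho_S+O(J)$, with a traceless error. Writing $\hat t=\min(t,1)$, we obtain

$$\rho_S(t)=e^{t\mathcal L_0}\rho_S(0)+O(J\hat t),\qquad\dot\rho_S=O(e^{-\nu t}+J),\tag{E1}$$

$$\dot Q_{ho}=O(J),\qquad Q_{ho}=O(\min(Jt,1)).\tag{E2}$$

The stationary values in Appendix C satisfy $\lambda\bar r_y=g(\bar r_z+m)=j_0$. Together with Eq. (E1), this gives the power and the heat current in Theorem 3.

Equation (17) is the case $j=k=1$ of Lemma 2. Positivity of $\langle N\rangle$ for an initial vacuum gives $\eta\ge0$. This proves Theorem 3.

Now let $n>0$, so that $m<1$. At $J=0$,

$$\frac{d}{dt}|\mathbf r|^2=-2g|\mathbf r|^2-2g(r_z^2+2mr_z)\le-2g(|\mathbf r|^2-m^2).$$

Hence $1-|\mathbf r|^2\ge(1-m^2)(1-e^{-2gt})$. By Eq. (E1), the smallest eigenvalue of $\rho_S(t)$ is therefore at least $c\hat t$ for small $J$. It follows that

$$\|\ln\rho_S\|,\ |\beta_{ho}|=O(1+|\ln\hat t|),\qquad\dot\beta_{ho}=O\big((e^{-\nu t}+J)/\hat t\big).$$

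Combining these bounds with Eq. (E2) gives

$$\sigma_\Sigma=\sigma_0(\rho_S)+O\big(J(1+|\ln\hat t|)\big),\qquad\sigma_0(\rho)=\mathrm{Tr}\big[(\mathcal D\rho)(\ln\rho_\beta-\ln\rho)\big],\tag{E3}$$

where $\rho_\beta$ is the Gibbs state of the undriven qubit.

Spohn's inequality [3] states that $\mathrm{Tr}[(\mathcal D\rho)(\ln\rho_\beta-\ln\rho)]\ge0$ for any Lindblad generator $\mathcal D$ with faithful stationary state $\rho_\beta$. Thus $\sigma_0\ge0$.

The function $\sigma_0$ is smooth on faithful states. At $\bar\rho$ the entropy is stationary, so $\sigma_0(\bar\rho)=\beta_B\omega j_0>0$. Equations (E1) and (E3) now give the first estimate in Eq. (18).

In particular, $\sigma_\Sigma>0$ after a time independent of $J$. Before that time, $\sigma_\Sigma\ge-CJ(1+|\ln\hat t|)$, and this bound is integrable. This proves the second estimate and Theorem 4. ∎
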